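\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title[A short disproof of the Erd\H{o}s--Gimbel--Straight conjecture]
{A short disproof of the Erd\H{o}s--Gimbel--Straight conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{cochromatic number} $\zeta(G)$ counts how many cliques and independent sets are needed to partition the vertices of a graph $G$. In 2024, Steiner refuted a conjecture of Erd\H{o}s, Gimbel and Straight by constructing infinitely many $K_5$-free graphs with cochromatic number $4$ and chromatic number $7$. In this note we
\begin{itemize}
\item prove Steiner's theorem in a few lines, by observing that the $13$-vertex Ramsey graph of Greenwood and Gleason is already such a graph, and
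\item show, by a separate argument, that for every $k\ge 4$ some $K_5$-free graph has cochromatic number $k$ and chromatic number $k+3$, which answers a question of Steiner.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Call a set of vertices \emph{homogeneous} if it is a clique or an independent set. Lesniak and Straight~\cite{LS} defined the \emph{cochromatic number} $\zeta(G)$ of a graph $G$ as the least number of homogeneous sets that partition $V(G)$. It never exceeds the chromatic number $\chi(G)$, and Erd\H{o}s, Gimbel and Straight~\cite{EGS} showed that the excess $\chi(G)-\zeta(G)$ is bounded by a function of the clique number $\omega(G)$. We are concerned with this excess in $K_5$-free graphs.

\medskip

\paragraph{\textbf{Cochromatic number four.}}
The $K_5$-free graphs with excess $3$ found in~\cite{EGS} all have cochromatic number at most $3$, which suggested the following statement (see also~\cite[Problem~17.3]{JT}).

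\begin{conjecture}[Erd\H{o}s, Gimbel and Straight~\cite{EGS}]\label{conj}
If $\omega(G)<5$ and $\zeta(G)>3$, then $\chi(G)\le\zeta(G)+2$.
\end{conjecture}

Erd\H{o}s and Gimbel~\cite{EG} later asked whether the number of $K_5$-free graphs with excess at least $3$ is finite. Steiner settled both questions in the negative.

\begin{theorem}[Steiner~{\cite[Theorem~1.4]{St}}]\label{thm:main}
Infinitely many graphs $G$ satisfy $\omega(G)<5$, $\zeta(G)=4$ and $\chi(G)=7$.
\end{theorem}

Steiner's proof, the only earlier one that we know of, has two stages. He analyzes the proper $6$-colorings of an auxiliary graph on $11$ vertices and finds in each of them a $K_4$-free set that carries all six colors. He then adds new vertices for every $K_4$-free set, so that none of these colorings extends. The resulting graphs have more than a thousand vertices, and a further argument excludes partitions into three homogeneous sets.

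Our proof needs no analysis of colorings. If a graph on $13$ vertices has no independent set of size $3$ and no clique of size $5$, then counting vertices gives both lower bounds:
$$\chi\ge\lceil 13/2\rceil=7\qquad\text{and}\qquad\zeta\ge\lceil 13/4\rceil=4.$$
Such a graph $Q$ exists, and the matching upper bounds are certified by writing down two partitions. The whole proof is contained in Section~\ref{sec:main} and relies on no outside result. It yields a connected example of every order $n\ge 13$.

The graph $Q$ is not new. Greenwood and Gleason~\cite{GG} constructed it in 1955 to show that $R(3,5)\ge 14$, and the fact that $\chi(Q)=7$ is used in work on Folkman numbers, for instance by Nenov~\cite[Section~3]{Ne1}. What we add is the observation that $Q$ splits into three cliques and a single vertex, and that this implies Theorem~\ref{thm:main}. We have not seen $Q$ connected with Conjecture~\ref{conj} before.

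No smaller example is possible. By results of Nenov~\cite[Theorems~1.3 and~1.4]{Ne2}, a graph $G$ with $\chi(G)-\omega(G)\ge 3$ has at least $\chi(G)+6$ vertices, and when $\chi(G)=7$ only $Q$ attains this bound. A counterexample to Conjecture~\ref{conj} has $\omega\le 4$ and $\chi\ge 7$, so $Q$ is the unique counterexample of minimum order.

\medskip

\paragraph{\textbf{Larger cochromatic number.}}
Steiner left open whether Conjecture~\ref{conj} can be repaired by demanding a larger cochromatic number.

\begin{problem}[Steiner~{\cite[Problem~1.5]{St}}]\label{prob}
Given $k\ge 5$, does some $K_5$-free graph have cochromatic number $k$ and chromatic number $k+3$?
\end{problem}

As a supplement, we show that the answer is always yes.

\begin{theorem}\label{thm:allk}
For every integer $k\ge 4$ there is a graph $G$ with $\omega(G)<5$, $\zeta(G)=k$ and $\chi(G)=k+3$.
\end{theorem}

The proof, in Section~\ref{sec:allk}, extends Steiner's own construction. It plays no part in our proof of Theorem~\ref{thm:main}.

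\medskip

\paragraph{\textbf{Notation and Terminology.}}
Graphs are finite and simple. We write $\alpha(G)$ for the independence number of $G$ and $G[X]$ for the subgraph induced by $X\subseteq V(G)$. A set of vertices is \emph{rainbow} under a coloring if its vertices have pairwise distinct colors. We picture $\mathbb{Z}_{13}$ as $13$ points on a circle. A set of $s\ge 2$ of these points cuts the circle into $s$ arcs, whose lengths we call the \emph{gaps} of the set. The gaps are positive integers with sum $13$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $Q$ be the graph on $\mathbb{Z}_{13}$ in which two distinct vertices are adjacent \emph{unless} their difference is $\pm2$ or $\pm3$. We first verify its well-known Ramsey property.

\begin{lemma}[Greenwood and Gleason~\cite{GG}]\label{lem:ramsey}
We have $\alpha(Q)\le 2$ and $\omega(Q)\le 4$.
\end{lemma}

\begin{proof}
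The gaps of an independent set of size $3$ would lie in $\{2,3,10,11\}$. Their sum would then be at most $9$ or at least $14$, rather than $13$.

In a clique of size $5$, every gap would be $1$ or at least $4$. Two consecutive gaps cannot both be $1$, as this would give two vertices with difference $2$. So at most two of the five gaps would be $1$, and the sum would be at least $1+1+4+4+4=14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Obtain $G$ from $Q$ by attaching any number of leaves to the vertex $1$. This gives one connected graph of each order $n\ge 13$. By Lemma~\ref{lem:ramsey} we have $\omega(G)\le 4$. By the same lemma, an independent set contains at most two of the $13$ vertices of $Q$ and a homogeneous set contains at most four. Hence $\chi(G)\ge 7$ and $\zeta(G)\ge 4$.

Let $I$ be the independent set formed by the vertex $0$ and the leaves. The partition
$$I,\quad\{1,3\},\quad\{2,4\},\quad\{5,7\},\quad\{6,8\},\quad\{9,11\},\quad\{10,12\}$$
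consists of independent sets, so $\chi(G)=7$. In the partition
$$I,\quad\{1,2,7,8\},\quad\{3,4,9,10\},\quad\{5,6,11,12\}$$
the last three sets are cliques, since the differences within each are $\pm1$, $\pm5$ and $\pm6$ modulo~$13$. So $\zeta(G)=4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:allk}}\label{sec:allk}

Here we use the auxiliary graph $H$ of Steiner~\cite{St}. It consists of disjoint $5$-cycles $C_1$ and $C_2$, all edges between them, and one more vertex $v$ with exactly two neighbors, $x_1\in V(C_1)$ and $x_2\in V(C_2)$. Clearly $\omega(H)=4$ and $\chi(H)=6$. Each path $C_i-x_i$ has a perfect matching, so $V(H)$ splits into the triangle $\{v,x_1,x_2\}$ and two cliques of size $4$.

The next lemma is a variant of~\cite[Lemma~3.1]{St}. It allows any number of colors, and it finds a bipartite set on five vertices in place of a $K_4$-free set on six.

\begin{lemma}\label{lem:rainbow}
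Every proper coloring $c$ of $H$ has a rainbow set $Y$ of five vertices such that $H[Y]$ is bipartite.
\end{lemma}

\begin{proof}
We claim that for every independent set $S$ of $C_i$, there is a rainbow pair of non-adjacent vertices in $C_i-S$. Indeed, extend $S$ to an independent set of size $2$ in $C_i$. The other three vertices of $C_i$ induce an edge and an isolated vertex, and some end of the edge differs in color from the isolated vertex.

No color appears on both cycles, so by symmetry we may assume that $c(v)$ does not appear on $C_2$. The claim gives a rainbow non-adjacent pair $A$ in $C_1$ that avoids the color $c(v)$, and a rainbow non-adjacent pair $B$ in $C_2-x_2$. The set $Y=A\cup B\cup\{v\}$ is rainbow, and it is the union of the independent sets $A$ and $B\cup\{v\}$.
\end{proof}

Steiner attaches independent vertices to subsets of $V(H)$, much as in Zykov's construction~\cite{Zy}. We attach critical triangle-free graphs instead. The only result we quote is that there are triangle-free graphs of every positive chromatic number~\cite{My,Zy}.

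\begin{proof}[Proof of Theorem~\ref{thm:allk}]
Let $T$ be a triangle-free graph with $\chi(T)=k-2$ and as few vertices as possible, and fix $r\in V(T)$. Then $\chi(T-r)=k-3$. Consider all pairs $(Y,x)$ in which $Y\subseteq V(H)$ is a set of five vertices with $H[Y]$ bipartite and $x\in V(H)\setminus Y$. For each pair, add to $H$ a copy $T_{Y,x}$ of $T$ in which $x$ plays the role of $r$ and all other vertices are new, and join these new vertices to every vertex of $Y$. Call the resulting graph $G_0$.

A clique that contains a new vertex of $T_{Y,x}$ lies in $V(T_{Y,x})\cup Y$. Both of these sets induce triangle-free graphs, so the clique has at most four vertices. Thus $\omega(G_0)=4$.

The new vertices induce disjoint copies of $T-r$, so they split into $k-3$ independent sets. Adding three cliques or six independent sets for $H$, we get $\zeta(G_0)\le k$ and $\chi(G_0)\le k+3$.

Now let $c$ be any proper coloring of $G_0$, and take $Y$ from Lemma~\ref{lem:rainbow}. As $\chi(H)=6$, some $x\in V(H)$ has $c(x)\notin c(Y)$. Then no vertex of $T_{Y,x}$ has a color in $c(Y)$, so $c$ uses at least $5+(k-2)$ colors. Hence $\chi(G_0)=k+3$.

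It remains to make the cochromatic number exactly $k$. Let $F$ be the disjoint union of $k$ triangle-free graphs of chromatic number $k$. Then $\zeta(F)\ge k$: in a partition into fewer than $k$ homogeneous sets, the cliques would miss one of the $k$ graphs, and that graph would be covered by fewer than $k$ independent sets. Pass from $G_0$ to the disjoint union of $G_0$ and $F$ by adding the vertices of $F$ one at a time. Every graph along the way has clique number $4$ and chromatic number $k+3$. The cochromatic number starts at most $k$, ends at least $k$, and grows by at most one in each step. At some stage it therefore equals $k$.
\end{proof}

\end{document}
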